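# Estimating the ℓ₂ distance from independence in space linear in k

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of k-tuples defines an empirical joint distribution. We estimate its Euclidean distance from the product of its marginals to relative error ε. Braverman, Chung, Liu, Mitzenmacher and Ostrovsky used O(3ᵏ/ε²) words of memory, and the tensor sketch of Ahle et al. gives O(k²/ε²). We give a one-pass algorithm using O(k/ε² + k·min{k,L}) words, where L is the word length, and prove a lower bound of Ω(k/ε²) words. For long streams over large alphabets, this determines the bit complexity up to a constant factor whenever ε⁻² ≥ min{k,L}, including the dependence on the failure probability. We also give nearly matching bounds for streams with deletions, which turn out to be strictly harder.

## 1. Introduction

Let k,m,n ≥ 2. A stream of at most m updates defines a frequency tensor f on [n]ᵏ, with N = ‖f‖₁ ≥ 1. In the *insertion-only* model, each update inserts a tuple. In the *strict turnstile* model, an update may also delete a tuple that is present. Let fᵢ be the i-th marginal of f, and put

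$$P=f/N,\qquad p_i=f_i/N,\qquad Q=p_1\otimes\cdots\otimes p_k,\qquad v=P-Q.$$

The *independence problem* is to output (1±ε)‖v‖² after one pass, with probability at least 1−δ, where ε ∈ (0,1) and δ ∈ (0,1/3]. Unmarked norms are Euclidean (Frobenius for matrices). Throughout,

$$L=\log_2(mnk/\varepsilon),\qquad t=\min\{k,L\},$$

and a *word* is O(L) bits.

### Previous results

Indyk and McGregor [IM] solved the case k=2 with O(ε⁻² log(1/δ)) words. Braverman, Chung, Liu, Mitzenmacher and Ostrovsky [BCLMO] proved that a product of k independent AMS sketches [AMS] has relative variance at most 3ᵏ−1. This gives O(3ᵏε⁻² log(1/δ)) words. They asked for better algorithms, and for lower bounds that depend on k.

The best previous bound I know follows from the recursive sketch of Ahle et al. [AKK+], whose application to this problem is noted in [LWY]. That sketch has dimension O(k/ε²). A streaming algorithm keeps one sketch of this dimension for each marginal, so it uses **O(k²ε⁻² log(1/δ)) words**, in either model. The same quadratic cost appears in recent work on tensor networks [HNGN].

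Tight bounds are known for the second moment of a single stream [BZ, SWZ]. I know of no previous lower bound for the independence problem that grows with k.

### New results

The first result replaces the fourth-moment bound of [BCLMO] by one that does not involve k. CountSketch is defined in Section 2.

**Theorem 1.** Let A = A₁⊗⋯⊗Aₖ, where the Aᵢ are independent CountSketches of width B. For every tensor x we have E‖Ax‖² = ‖x‖² and

$$\mathbb E\|Ax\|^4\le\min\Big\{(1+2/B)^k\|x\|^4,\ \ \|x\|_{2B/(B+1)}^4\Big\}.$$

The same holds if some of the Aᵢ are identity maps.

The first bound is standard, and for B=1 it is the bound of [BCLMO]. The second is new. Its exponent 2−Θ(1/B) is of the right order: for x=(1,1)^{⊗k}, the left side equals (1+1/B)ᵏ‖x‖⁴.

**Theorem 2 (main algorithm).** In the insertion-only model, the independence problem can be solved with

$$O\big(k\,(\varepsilon^{-2}+\min\{k,L\})\,L\log(1/\delta)\big)\ \text{bits}.$$

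**Theorem 3.** In the strict turnstile model, O(k·min{k, log m}·ε⁻² L log(1/δ)) bits suffice.

Both bounds include the random seeds and the workspace for computing the answer. Updates and the final computation take time polynomial in k, 1/ε, L and log(1/δ).

**Theorem 4 (lower bounds).** There is an absolute constant c such that the following holds whenever ε ≤ 1/16 and M := min{m,n} ≥ (k/(εδ))ᶜ.

(a) Every insertion-only algorithm uses Ω(k ε⁻² log M log(1/δ)) bits.

(b) Every strict turnstile algorithm uses

$$\Omega\Big(k\min\Big\{k,\frac{\log M}{\log(k/\varepsilon)}\Big\}\,\varepsilon^{-2}\log M\log(1/\delta)\Big)\ \text{bits}.$$

Suppose that these hypotheses hold and that m and n are polynomially related. In the insertion-only model, which is the model of [BCLMO], the space complexity is then

$$\Theta\big(k\,\varepsilon^{-2}\log m\,\log(1/\delta)\big)\quad\text{bits, whenever }\ \varepsilon^{-2}\ge\min\{k,\log m\}.$$

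With deletions, it is Θ(k²ε⁻² log m log(1/δ)) whenever m ≥ (k/ε)ᵏ. So no algorithm that supports deletions, and in particular no purely linear sketch, can achieve Theorem 2.

The bounds are not tight everywhere. For constant ε and k ≤ L, Theorem 2 only matches the previous upper bound. For larger k, Theorems 3 and 4(b) can differ by a factor O(log(k/ε)).

### Idea of the main algorithm

If each marginal is sketched to width B, then ‖Av‖² can have relative error √(k/B). We need error 1/√B.

We split v = w+u. The tensor w is P minus a rank-one matrix with respect to a random bipartition of the coordinates, so a sketch with only two modes estimates its norm. The tensor u differs from Q in few modes on average. For such tensors, A distorts inner products by almost exactly the factor ‖AQ‖²/‖Q‖², which we can divide out once we know ‖Q‖². We estimate ‖Q‖² by trading the number of counters against their precision. This last step is the only one that needs an insertion-only stream.

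## 2. The fourth-moment inequality

A *CountSketch* of width B on a finite set X [CCF] is the random linear map C with Ceₐ = σ(a)e_{h(a)}. Here σ: X→{±1} is 4-wise independent and h: X→[B] is pairwise independent. Both have uniform values, and they are independent of each other. In our algorithms all widths are powers of two, so a seed takes O(log(B|X|)) bits. We have

$$C^TC=I+\sum_{a<b}\xi_{ab}(e_ae_b^T+e_be_a^T),\qquad \xi_{ab}=\sigma(a)\sigma(b)\mathbf 1[h(a)=h(b)].\tag{1}$$

The ξ_{ab} are uncorrelated, with mean 0 and variance 1/B. Hence for every matrix K,

$$\mathbb E\langle C^TC-I,K\rangle=0,\qquad \mathbb E\langle C^TC-I,K\rangle^2\le\frac2B\sum_{a\ne b}K_{ab}^2.\tag{2}$$

**Proof of Theorem 1.** First sketch one mode of a unit tensor y = Σₐ eₐ⊗yₐ. Put wₐ = ‖yₐ‖², so that Σwₐ = 1. Applying (2) with K_{ab} = ⟨yₐ,y_b⟩ gives E‖(C⊗I)y‖² = 1 and

$$\mathbb E\|(C\otimes I)y\|^4\le1+\frac2B\Big(1-\sum_aw_a^2\Big).\tag{3}$$

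Sketching one mode at a time proves unbiasedness and the first bound.

Let p = 2B/(B+1). Since 1+θ(1−s) ≤ s^{−θ} for θ,s > 0, the right side of (3) is at most (Σwₐ²)^{−2/B}. Hölder's inequality gives

$$1=\sum_a w_a\le\Big(\sum_aw_a^2\Big)^{1/(B+2)}\Big(\sum_aw_a^{p/2}\Big)^{(B+1)/(B+2)}.$$

Raise this to the power 2(B+2)/B. By homogeneity, every y satisfies

$$\mathbb E\|(C\otimes I)y\|^4\le\Big(\sum_a\|y_a\|^p\Big)^{4/p}.$$

This also holds when C is the identity, because p ≤ 2.

Now induct on k, the case k=0 being trivial. Write x = Σ eₐ⊗xₐ and yₐ = (A₂⊗⋯⊗Aₖ)xₐ. As in the usual tensorization of hypercontractive inequalities, Minkowski's inequality with exponent 4/p gives

$$\mathbb E\|Ax\|^4\le\mathbb E\Big(\sum_a\|y_a\|^p\Big)^{4/p}\le\Big(\sum_a(\mathbb E\|y_a\|^4)^{p/4}\Big)^{4/p}\le\Big(\sum_a\|x_a\|_p^p\Big)^{4/p}.\qquad∎$$

By interpolation, ‖x‖ₚ ≤ ‖x‖₁^{1/B}‖x‖^{1−1/B}. So for x ≠ 0,

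$$\mathbb E\|Ax\|^4\le(\|x\|_1/\|x\|)^{4/B}\,\|x\|^4.\tag{4}$$

The entries of v sum to zero. At most m of them are positive, since those lie in the support of P. Therefore

$$\|v\|_1\le2\sqrt m\,\|v\|.\tag{5}$$

The tensor Av has Bᵏ entries. We compress it with a chain version of the sketch of [AKK+].

**Lemma 5 (compressor).** Let j ≤ k, and let B,R ≤ 2^{O(L)} be powers of two. There is a random linear map G: (ℝᴮ)^{⊗j}→ℝᴿ, with a seed of O(k) words, such that:

1. G maps basis vectors to signed basis vectors.
2. ⟨Gx,Gy⟩ has mean ⟨x,y⟩ and variance O(‖x‖²‖y‖²/R).
3. Given integer vectors yᵢ with ‖yᵢ‖₁ ≤ m, any coordinate of G(y₁⊗⋯⊗yⱼ) can be computed exactly in time poly(k,B,R,L), using O(kR) words of workspace.

*Proof.* Let D be a power of two in [kR,2kR). Start with e₁ ∈ ℝᴰ, and absorb the modes one at a time using independent CountSketches ℝᴰ⊗ℝᴮ→ℝᴰ. Finish with a CountSketch ℝᴰ→ℝᴿ.

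Property 1 is clear. By (3), the fourth moment of the norm grows by a factor of at most (1+2/D)ᵏ(1+2/R) = 1+O(1/R). Polarization gives property 2.

The coordinate in property 3 is an integer of O(kL) bits. Evaluate the chain modulo each of the first O(kL) primes in turn, using O(D) words each time. Combine the residues incrementally by the Chinese remainder theorem. ∎

**Proof of Theorem 3.** Take B = Θ(min{k,log m}/ε²) and R = Θ(1/ε²), with large constants. Maintain N, the k vectors Aᵢfᵢ, and GAf. Output

$$\|GAv\|^2=\big\|GAf/N-G(A_1f_1\otimes\cdots\otimes A_kf_k)/N^k\big\|^2,$$

computed one coordinate at a time by Lemma 5. This uses O(kB) words.

By Theorem 1, (4) and (5), the variance of ‖Av‖² is at most (min{(1+2/B)ᵏ, (4m)^{2/B}}−1)‖v‖⁴. Chebyshev's inequality, applied first to A and then to G, gives success probability at least 2/3. Take the median of O(log(1/δ)) copies. ∎

## 3. The insertion-only algorithm

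### 3.1 Conventions

Let B be the least power of two that is at least c₀(ε⁻²+t), for a large absolute constant c₀. We will obtain relative error ε using O(kB) words. Constants in error bounds do not depend on c₀. An event is *likely* if its probability is at least 0.99.

In Sections 3.1–3.4 we assume

$$\|Q\|^2\ge10^{-6}\varepsilon^2/m.\tag{6}$$

Define

$$q_i=p_i/\|p_i\|,\qquad q=\bigotimes_i q_i,\qquad \rho_i=\ln(1/\|p_i\|^2),\qquad d_i=1-\|q_i\|_4^4.$$

Hölder's inequality gives ‖qᵢ‖₄⁴ ≥ ‖qᵢ‖₁⁻² = e^{−ρᵢ}. So (6) implies

$$\sum_i\rho_i=O(L),\qquad d:=\sum_id_i\le\sum_i\min\{1,\rho_i\}=O(t).\tag{7}$$

A tensor x has *size s* if ‖x‖ = O(s) and ‖x‖₁ ≤ 2^{O(L)}s. By (5) and (6), v has size ‖v‖ and q has size 1. We write A_J for the map that sketches only the modes in J.

**Lemma 6.** Let A have width B′ ≥ t, and let x and y have sizes s and s′. For every J,

$$\operatorname{Var}\langle A_Jx,A_Jy\rangle=O(ts^2s'^2/B'),\qquad \mathbb E\|A_Jx\|^4=O(s^4).$$

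*Proof.* By scaling and polarization, it suffices to show Var‖A_Jx‖² = O(t/B′) when 0 < r := ‖x‖ ≤ 1 and ‖x‖₁ ≤ W = 2^{O(L)}. If t=k, use the first bound of Theorem 1. If t=L, then (4) bounds the variance by

$$r^4\big((W/r)^{4/B'}-1\big)\le\frac4{B'}W^{4/B'}r^{4-4/B'}\ln(W/r)=O(L/B').\qquad∎$$

Let Πᵢ = I−qᵢqᵢᵀ, acting on mode i. These commuting projections give the orthogonal (Hoeffding) decomposition u = Σ_{S⊆[k]} u_S. The component u_S is obtained by applying Πᵢ for i∈S and qᵢqᵢᵀ for i∉S. Put

$$\|u\|_*^2=\|u\|^2+\sum_i\|\Pi_iu\|^2=\sum_S(1+|S|)\|u_S\|^2.$$

The same definition applies to tensors on a subset of the modes. We have ‖q‖\_* = 1 and ‖x⊗y‖\_* ≤ ‖x‖\_* ‖y‖\_*.

Call u *s-simple* if u = u′+u″, where u′ has size s, ‖u′‖\_* = O(s), and u″ has size s/√t.

### 3.2 Simple tensors are distorted like Q

**Lemma 7 (calibration).** Let A have width B. Suppose that z has size s and u is s-simple. Then

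$$F:=\langle Az,Au\rangle-\|Aq\|^2\langle z,u\rangle\quad\text{satisfies}\quad\mathbb EF^2=O(s^4/B).$$

*Proof.* F is linear in u. The contribution of u″ is

$$\big(\langle Az,Au''\rangle-\langle z,u''\rangle\big)-(\|Aq\|^2-1)\langle z,u''\rangle.$$

By Lemma 6, both terms have second moment O(s⁴/B). So assume that u = u′.

*Step 1: reduction to one mode.* We have F = ⟨⊗ᵢAᵢᵀAᵢ, Γ⟩, where Γ = zuᵀ−⟨z,u⟩qqᵀ has trace zero. Expand each factor using (1). The resulting products of the ξ's are orthogonal, so

$$V:=\mathbb EF^2=\sum_{S\ne\emptyset}c_SB^{-|S|},$$

where the coefficients c_S ≥ 0 do not depend on B.

Let Ã₁,…,Ãₖ be independent CountSketches of width B/2. Define F^J like F, with Ã_J in place of A. Choose J ⊆ [k] uniformly at random. The event S ⊆ J has probability 2^{−|S|}, and so does the event S∖J = {i} for each i∈S. The same expansion therefore gives

$$\mathbb E(F^J)^2=V,\qquad \mathbb E\sum_{i\notin J}(F^{J\cup\{i\}}-F^J)^2=\sum_S|S|\,c_SB^{-|S|}\ge V.\tag{8}$$

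Fix J and Ã_J, and put z̃ = Ã_Jz and ũ = Ã_Ju. For i∉J, flatten these tensors into matrices Zᵢ and Uᵢ with rows indexed by mode i. Let Kᵢ = ZᵢUᵢᵀ and Eᵢ = Kᵢ−tr(Kᵢ)qᵢqᵢᵀ. Since F^J = tr(Kᵢ)−‖Ã_Jq‖²⟨z,u⟩,

$$F^{J\cup\{i\}}-F^J=\langle\tilde A_i^T\tilde A_i-I,\ E_i+F^Jq_iq_i^T\rangle.$$

The squared off-diagonal entries of qᵢqᵢᵀ sum to dᵢ. Thus (2) and (8) give

$$V\le\frac8B\,\mathbb E\sum_{i\notin J}\|E_i\|^2+\frac{8d}BV.$$

By (7), B ≥ 16d when c₀ is large. It remains to show that E Σ_{i∉J}‖Eᵢ‖² = O(s⁴).

*Step 2: bounding the matrices Eᵢ.* Write

$$E_i=K_i\Pi_i-\operatorname{tr}(K_i\Pi_i)\,q_iq_i^T+\Pi_iK_iq_iq_i^T.$$

Each of the first two terms has norm at most ‖z̃‖‖Πᵢũ‖.

For the third term, decompose z̃ and ũ over subsets S of [k]∖J, and put

$$W=\sum_S(1+|S|)\|\tilde u_S\|^2=\|\tilde A_Ju\|^2+\sum_{i\notin J}\|\tilde A_J\Pi_iu\|^2.$$

A pair (z̃_{S′}, ũ_S) contributes to ΠᵢKᵢqᵢ only if i∉S and S′ = S∪{i}. By Cauchy–Schwarz,

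$$\|\Pi_iK_iq_i\|^2\le\Big(\sum_{S\not\ni i}\|\tilde z_{S\cup\{i\}}\|\,\|\tilde u_S\|\Big)^2\le W\sum_{S'\ni i}\frac{\|\tilde z_{S'}\|^2}{|S'|}.$$

Summed over i, this is at most W‖z̃‖². Hence Σ_{i∉J}‖Eᵢ‖² ≤ 10‖z̃‖²W.

Since ‖Πᵢu‖₁ ≤ (1+√n)‖u‖₁, the tensor Πᵢu has size sᵢ := ‖Πᵢu‖+s/√k. Also Σsᵢ² = O(s²). Cauchy–Schwarz and the fourth-moment bound in Lemma 6 give

$$\mathbb E\big[\|\tilde z\|^2W\big]=O\Big(s^2\Big(s^2+\sum_is_i^2\Big)\Big)=O(s^4).\qquad∎$$

### 3.3 A rank-one proxy for Q

Choose I ⊆ [k] uniformly at random, and let J = [k]∖I. View tensors as matrices with rows indexed by [n]^I and columns by [n]^J. Then Q = abᵀ, where a = ⊗_{i∈I}pᵢ and b = ⊗_{j∈J}pⱼ. An empty tensor product is the scalar 1.

Let A′ be an independent copy of A. Let G_I and G_J be independent compressors whose output dimension R is a power of two in [t,2t). Put H_I = G_IA′_I and H_J = G_JA′_J, and define

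$$\hat a=\frac{PH_J^TH_Jb}{\|H_Jb\|^2},\qquad \hat b=\frac{P^TH_I^TH_Ia}{\|H_Ia\|^2}.\tag{9}$$

If a denominator vanishes, set that vector to zero. These are sketched steps of power iteration. Their advantage is that a linear functional of â or b̂ can be recovered from R linear measurements of P, together with the sketches of the marginals.

**Lemma 8.** If ‖v‖ ≤ 3‖Q‖, then it is likely that âb̂ᵀ−Q is ‖v‖-simple.

*Proof.* Put v̄ = v/‖Q‖, γ = ‖v̄‖ ≤ 3, q_I = a/‖a‖ and q_J = b/‖b‖. Let μ = ‖H_Jq_J‖². By Lemmas 5 and 6, Markov's inequality bounds μ and ‖A′_Jq_J‖² by O(1). We also need a lower bound on μ. For this, enlarge R by a sufficiently large absolute constant factor, so that still R = Θ(t); this value of R is used from now on. Chebyshev's inequality then puts both μ and ‖A′_Jq_J‖² in [1/2,2] with probability at least 0.999.

Substituting P = Q+v into (9) gives â/‖a‖ = q_I+x′+x″, where

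$$\mu x'=\bar v\,A_J'^TA_J'q_J,\qquad \mu x''=\bar v\,A_J'^T(G_J^TG_J-\mathrm{Id})A_J'q_J.$$

*The ℓ₁ norms.* The maps A′_J and H_J have unit columns. So all entries of A′_JᵀA′_Jq_J and of H_JᵀH_Jq_J are at most √2 in absolute value. By (5), both ‖x′‖₁ and ‖x″‖₁ are O(√m·γ).

*The vector x″.* Applying Lemma 5 to each row gives

$$\mathbb E_{G_J}\|\mu x''\|^2=O\big(\|\bar vA_J'^T\|^2\,\|A_J'q_J\|^2/t\big).$$

Also E‖v̄A′_Jᵀ‖² = γ². Two applications of Markov's inequality give ‖x″‖ = O(γ/√t), except with additional probability 0.001.

*The vector x′.* Let gⱼ = A′ⱼᵀA′ⱼqⱼ. For y = αqⱼ+y^⊥ with y^⊥ orthogonal to qⱼ, inequality (2) gives

$$\mathbb E\langle y,g_j\rangle^2\le\alpha^2+\frac4B\big(\alpha^2d_j+\|y^\perp\|^2\big).$$

Since B ≥ 8, it follows that E gⱼgⱼᵀ ⪯ (1+4dⱼ/B)(qⱼqⱼᵀ+½Πⱼ). Take the tensor product over j∈J. For a fixed partition, this gives

$$\mathbb E\|\mu x'\|_*^2\le e^{4d/B}\sum_{S\subseteq[k]}(1+|S|)\,2^{-|S\cap J|}\,\|\bar v_S\|^2.$$

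Over the random partition, the mean of 2^{−|S∩J|} is (3/4)^{|S|}. Since (1+|S|)(3/4)^{|S|} is bounded, the overall expectation is O(γ²). Thus ‖x′‖\_* = O(γ), except with additional probability 0.001.

By symmetry, b̂/‖b‖ = q_J+y′+y″ with the same bounds. Then (âb̂ᵀ−Q)/‖Q‖ = u′+u″, where

$$u'=x'\otimes q_J+q_I\otimes y'+x'\otimes y',\qquad u''=x''\otimes(q_J+y'+y'')+(q_I+x')\otimes y''.$$

The ℓ₁, ℓ₂ and ∗ norms are all submultiplicative under tensor products, and γ ≤ 3. So u′+u″ is γ-simple. ∎

### 3.4 Estimating ‖Q‖²

We need to estimate ∏‖pᵢ‖². A marginal with small ρᵢ needs few bits per counter, so it can afford more counters. The next lemma achieves this without knowing ρᵢ in advance. It uses a chaining bound from [BCI+], which we reprove, and a moving window of sampling scales, a device also used in [SWZ].

**Lemma 9.** Consider an insertion-only stream of N ≤ m letters from [n], with frequency vector φ. Let ρ = ln(N²/‖φ‖²). Using O(BL) bits, one can output a width w, the seed of a map C, and a vector Cφ̃, with the following properties. Conditioned on (w,φ̃), the map C is a CountSketch of width w. With probability 1−O(1/B),

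$$\|\tilde\varphi-\varphi\|\le B^{-3}\|\varphi\|,\qquad \frac1w=O\Big(\frac{\rho+\log B}{BL}\Big).$$

*Proof.* **The tracker.** Let φ(τ) be the frequency vector at time τ. Using an independent CountSketch C′ of width B, maintain Z(τ) = max_{τ′≤τ}‖C′φ(τ′)‖. For each fixed τ, Chebyshev's inequality gives Z(τ) ≥ ‖φ(τ)‖/2 with probability 1−O(1/B).

We claim that E Z(N) = O(‖φ‖). Let π_ℓ(τ) be the first time at which ⌊2^ℓ‖φ(·)‖²/‖φ‖²⌋ takes the value that it has at time τ. Then π₀(τ) ∈ {0,N}, and π_ℓ(τ) = τ for large ℓ. In an insertion-only stream,

$$\|\varphi(\tau)-\varphi(\tau')\|^2\le\|\varphi(\tau)\|^2-\|\varphi(\tau')\|^2\qquad(\tau'\le\tau).$$

So, as τ varies, the increment φ(π_{ℓ+1}(τ))−φ(π_ℓ(τ)) takes O(2^ℓ) values, each of squared norm at most 2^{−ℓ}‖φ‖². Since E‖C′x‖⁴ ≤ 3‖x‖⁴, the largest sketched increment at level ℓ has expected norm O(2^{−ℓ/4}‖φ‖). Summing over ℓ proves the claim. Therefore, with probability 1−O(1/B),

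$$\|\varphi\|/2\le Z(N)\le B\|\varphi\|.\tag{10}$$

**The sketch at scale Λ.** For each Λ = Bʲ with j ∈ ℤ, run a sketch while Λ ≤ Z(τ) < B⁶Λ. The tracker is updated first at each step. Since Z is nondecreasing, each scale is active during an interval of time. At most six scales are active at once.

The sketch ignores times τ ≤ Λ. For s ≥ 1, *phase s* consists of the times with 2^{s−1}Λ < τ ≤ 2ˢΛ. During phase s, an active sketch does the following.

- It samples each arriving letter independently with probability 1/gₛ and gives it weight gₛ, where gₛ = max{1, 4⁻ˢΛ}. Let φ̃ be the weighted frequency vector of all its samples.
- It stores a CountSketch of φ̃ of width wₛ, the least power of two that is at least max{1, BL/(s+log₂B)}. When the width decreases, it reduces the hash function modulo the new width and adds the corresponding counters.
- If ‖φ̃‖₁ exceeds B·4ˢΛ, it aborts and sets φ̃ = 0.

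In phase s, each counter equals gₛ times an integer of absolute value at most B·16ˢ. So the sketch uses O(wₛ(s+log B)) = O(BL) bits.

By Markov's inequality, the sketch aborts with probability at most Σₛ2⁻ˢ/B = 1/B. Ignoring aborts, the expected squared sampling error is at most Σₛ2ˢΛ·4⁻ˢΛ = Λ². So the sampling error is at most √B·Λ with probability at least 1−1/B. Both statements hold conditionally on the tracker.

**The output.** Return the sketch whose scale satisfies B⁵Λ ≤ Z(N) < B⁶Λ. Neither w nor φ̃ depends on the hash functions of that sketch. Under (10),

$$B^{-7}\|\varphi\|<\Lambda\le B^{-4}\|\varphi\|.$$

Only three scales lie in this range. For each of them, apply the tracker's lower bound at the first time when ‖φ(τ)‖ ≥ 2Λ. With probability 1−O(1/B), the returned sketch was active by that time, so the prefix it missed has norm at most 2Λ. Hence

$$\|\tilde\varphi-\varphi\|\le(2+\sqrt B)\Lambda\le B^{-3}\|\varphi\|.$$

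The final phase satisfies s ≤ 1+log₂(N/Λ) = O(ρ+log B), which gives the bound on w. ∎

To remove the log B term, we count frequent letters separately, as in skimmed sketches [GGR].

**Lemma 10.** In an insertion-only stream, O(kB) words suffice to compute a number ν such that, under (6), it is likely that ν = (1±O(B^{−1/2}))‖Q‖².

*Proof.* On each marginal, run the algorithm of Lemma 9, an ordinary CountSketch of width B, and the Misra–Gries algorithm [MG] with B counters. All randomness is independent.

Misra–Gries is deterministic. It stores a vector yᵢ ≥ 0 such that rᵢ = fᵢ−yᵢ is a sum of indicator vectors of sets of B+1 distinct letters. Put ηᵢ = 1−‖pᵢ‖_∞, so that ηᵢ ≤ min{1,ρᵢ}. Each of these sets contains at least B letters other than the most frequent one, so there are at most ηᵢN/B sets. Hence

$$\|r_i\|_\infty\le N/B,\qquad \|r_i\|^2\le\min\{1,\ 2\eta_i^2e^{\rho_i}/B\}\,\|f_i\|^2.$$

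For a CountSketch C of width w, consider

$$Y_i=\|y_i\|^2+\|Cf_i\|^2-\|Cy_i\|^2=\|y_i\|^2+\langle Cr_i,\,C(f_i+y_i)\rangle.$$

Its mean is ‖fᵢ‖². By (2), its relative variance is at most (8/w)·min{1, 2ηᵢ²e^{ρᵢ}/B}. We choose C according to the stored vector yᵢ.

*Case 1: ‖yᵢ‖_∞ ≥ N/2.* Use the ordinary CountSketch. Here e^{ρᵢ} ≤ 4, so the relative variance is O(ηᵢ²/B²). By (7), these variances sum to O(t/B²) = O(1/B).

*Case 2: ‖yᵢ‖_∞ < N/2.* Use the map C from Lemma 9. Here ‖pᵢ‖_∞ ≤ 3/4, so ρᵢ ≥ ln(4/3). By (7), there are only O(t) such marginals. The bounds of Lemma 9 therefore hold for all of them with probability 1−O(t/B). Condition on widths and sampled vectors that satisfy these bounds. The relative variance of Yᵢ is then

$$O\Big(\frac{\rho_i+\log B}{BL}\,\min\{1,e^{\rho_i}/B\}\Big)=O\Big(\frac{\rho_i}{BL}\Big).$$

The equality is immediate when ρᵢ ≥ ½ln B. Otherwise it follows from (log B)/√B = O(1) = O(ρᵢ). By (7), these variances also sum to O(1/B).

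The variables Yᵢ/‖fᵢ‖² are independent, have mean 1, and have total variance O(1/B). So their product has mean 1 and variance O(1/B). By Chebyshev's inequality and a union bound, they are all at least 1/2 with probability 1−O(1/B).

In Case 2 we have Cφ̃ rather than Cfᵢ. By Markov's inequality, with probability at least 1−2/B we have both ‖C(φ̃−fᵢ)‖ ≤ B^{−5/2}‖fᵢ‖ and ‖Cfᵢ‖ ≤ B^{1/2}‖fᵢ‖. Substituting Cφ̃ then changes Yᵢ by O(B⁻²)‖fᵢ‖². With probability 1−O(t/B), all the substitutions together change the product by a factor 1±O(t/B²).

Output the resulting product divided by N^{2k}. ∎

### 3.5 Proof of Theorem 2

Draw A, the objects of Section 3.3, and a compressor G of output dimension B, all independently. Draw also a two-mode sketch T = C(C_I⊗C_J), where C_I, C_J and C are independent CountSketches of width B on [n]^I, [n]^J and [B]². Let T′ = C′(C′_I⊗C′_J) be an independent sketch of the same kind on [B]^I×[B]^J. By (3), each of T and T′ estimates squared norms without bias and with relative variance O(1/B).

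**Storage.** Run the algorithm of Lemma 10. In addition, maintain:

- N and the vectors Aᵢfᵢ and A′ᵢfᵢ for i∈[k];
- the vectors GAf, Tf and T′Af;
- the four B×R matrices C_I f H_Jᵀ, C′_I A_I f H_Jᵀ, C_J fᵀ H_Iᵀ and C′_J A_J fᵀ H_Iᵀ.

An update changes one entry of each of these vectors and matrices by ±1. Since R = O(k), the total is O(kB) words, including the seeds.

**Output.**

1. Compute ‖AQ‖² = ∏‖Aᵢpᵢ‖². If it is at most ε²/(200m), output ‖TP‖² and stop.
2. If ‖GAv‖ ≥ ‖AQ‖, set Q̂ = 0. Otherwise set Q̂ = âb̂ᵀ.
3. With w = P−Q̂, output

$$\|Tw\|^2+\frac{\nu}{\|AQ\|^2}\Big(\|GAv\|^2-\|T'Aw\|^2\Big).\tag{11}$$

Lemma 5 gives the coordinates of GAQ, H_Ia and H_Jb. By (9), the four stored matrices then give C_Iâ, C′_IA_Iâ, C_Jb̂ and C′_JA_Jb̂. These determine TQ̂ and T′AQ̂. Each of these vectors has rational entries, with numerators and a common denominator of O(kL) bits. By recomputing coordinates when they are needed, we evaluate (11) exactly in polynomial time and O(kB) words.

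**Correctness.** If (6) fails, Markov's inequality makes it likely that we stop at step 1. If (6) holds, Lemma 6 makes it likely that

$$\kappa:=\|Aq\|^2=\|AQ\|^2/\|Q\|^2\in[1/2,2].$$

In either case, stopping at step 1 then implies ‖Q‖² ≤ ε²/(100m) ≤ ε²‖P‖²/100. So ‖P‖² = (1±ε/4)‖v‖², and the output is likely to be correct.

Now assume that (6) holds and that we reach step 2. It is likely that ‖Av‖² is within a factor 2 of ‖v‖², and likely that ‖GAv‖² = (1±O(B^{−1/2}))‖Av‖². On these events, step 2 chooses Q̂ = 0 only if ‖v‖ ≥ ‖Q‖/3, and it chooses Q̂ = âb̂ᵀ only if ‖v‖ ≤ 3‖Q‖.

We analyze each candidate under its own condition, which is deterministic, and take a union bound. Thus it does not matter that the choice between them depends on A.

Put u = Q̂−Q. For the first candidate, u = −Q is ‖v‖-simple. For the second, it is likely that u is ‖v‖-simple, by Lemma 8. In both cases u is independent of A, so we may condition on the objects of Section 3.3. The tensors w = v−u and z = v+w have size ‖v‖, and

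$$\langle z,u\rangle=\|v\|^2-\|w\|^2,\qquad \langle Az,Au\rangle=\|Av\|^2-\|Aw\|^2.$$

By Lemma 7, it is likely that

$$\|v\|^2=\|w\|^2+\kappa^{-1}\big(\|Av\|^2-\|Aw\|^2\big)\pm O(B^{-1/2})\|v\|^2.$$

Each squared norm on the right is O(‖v‖²); for ‖Aw‖² this is likely by Markov's inequality. Expression (11) replaces these three squared norms, and κ⁻¹, by estimates that are each likely to have relative error O(B^{−1/2}). So (11) equals (1±O(B^{−1/2}))‖v‖². For large c₀, this is (1±ε)‖v‖².

We used fewer than 20 likely events, so the success probability is at least 0.8. The median of O(log(1/δ)) independent copies proves the theorem. ∎

## 4. Lower bounds

The encoding below is the augmented-indexing encoding of Jayram and Woodruff [JW]. The new parts are the two embeddings into the independence problem. We allow the algorithm a free random string.

By constant repetition, we may assume δ ≤ 1/16. By taking c large, we may assume that M is large and that k, 1/ε and 1/δ are at most M^{0.001}.

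### 4.1 The encoding

Fix a block size β with 1 ≤ β ≤ k−1. Choose g = ⌊(k−1)/β⌋ disjoint blocks of β coordinates, all avoiding coordinate k. Put

$$r=\lfloor\beta/(16\varepsilon)\rfloor,\qquad U=\lfloor1/(8\delta)\rfloor\ge2,\qquad \mathcal J=\{j\in\mathbb Z: M^{0.6}\le2^j\le M^{0.65}\}.$$

The alphabet consists of a letter 0, the *signal letters* 𝒥×[r²]×[U], and at most M/2 *fresh letters*. This is at most n letters in total. Each fresh letter is used in only one inserted tuple. A *hidden copy* of a signal letter a in block b is a tuple with a in every coordinate of block b, and a fresh letter in all other coordinates.

Alice holds independent uniform symbols X_{b,j,ℓ} ∈ [U], for b∈[g], j∈𝒥 and ℓ∈[r²]. For each symbol she inserts 2ʲ hidden copies of (j,ℓ,X_{b,j,ℓ}) in block b. Fresh letters are assigned by a fixed rule that does not depend on X. The frequency vector of the signal letters in block b is

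$$x_b=\sum_{j,\ell}2^je_{(j,\ell,X_{b,j,\ell})}.$$

Write x_b^{≤j} and x_b^{>j} for its parts at levels at most j and above j.

Bob receives the memory state. He wants X_{b,j,ℓ}, and he knows all symbols at levels above j, in all blocks. For a guess s∈[U], put

$$z=x_b^{\le j}+r2^je_{(j,\ell,s)}.$$

**Lemma 11.** Suppose that for every (b,j,ℓ,s), Bob can continue the stream so that ‖v‖² = (1±ε/2)λ‖z‖^{2β}, for a number λ>0 that he knows. Then the algorithm uses Ω(kβε⁻² log M log(1/δ)) bits.

*Proof.* We have

$$\|z\|^2=r^2\Big(4^j+\sum_{j'\in\mathcal J,\ j'\le j}4^{j'}\Big)+2r4^j\,\mathbf 1[X_{b,j,\ell}=s].$$

The first term is known to Bob and is at most (7/3)r²4ʲ. So the two possible values have ratio at least 1+6/(7r), and an estimate with relative error 1/(4r) distinguishes them.

Divide the algorithm's output by λ and take the β-th root. With probability at least 1−δ, this estimates ‖z‖² with relative error at most 4ε/β ≤ 1/(4r). By trying all U guesses from the same memory state, Bob recovers X_{b,j,ℓ} with probability at least 1−Uδ ≥ 7/8.

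By Fano's inequality, the state carries Ω(log U) bits of information about X_{b,j,ℓ}, given the higher levels and the random string. The symbols are independent. The chain rule, applied in decreasing order of level, shows that the state has Ω(g|𝒥|r² log U) bits. This is the claimed bound. ∎

### 4.2 Proof of Theorem 4(a)

Take β=1, so that block b is coordinate b. Bob cannot delete the higher levels. Instead, he makes them cancel between P and Q.

1. For each signal letter a, he inserts x_b^{>j}(a) copies of the tuple with a in coordinate b and 0 elsewhere.
2. He inserts r2ʲ hidden copies of (j,ℓ,s) in block b. There are now at most M^{0.7} tuples.
3. He pads the stream to N = 2⌊M/4⌋ tuples. Each padding tuple has a fresh letter in coordinate b, and 0 in every coordinate other than b and k. In coordinate k it has either 0 or its fresh letter, chosen so that pₖ(0) = 1/2.

In what follows, O(·) denotes a tensor of that Euclidean norm, and e_**0** is the basis tensor of the all-zero tuple on the coordinates other than b.

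All tuples outside step 1 are distinct, and a fresh letter occurs at most once in each marginal. Hence

$$P=\frac{x_b^{>j}}N\otimes e_{\mathbf 0}+O(M^{-1/2}),\qquad p_b=\frac{z+2x_b^{>j}}N+O(M^{-1/2}).$$

In particular, ‖p_b‖ = O(M^{−0.3}).

We also have pₖ = e₀/2+O(M^{−1/2}), and ‖pᵢ−e₀‖₁ = O(M^{−0.3}) for i∉{b,k}. So ⊗_{i≠b}pᵢ = e_**0**/2+O(kM^{−0.3}), and Q = ½p_b⊗e_**0**+O(kM^{−0.6}). Subtracting gives

$$v=-\frac z{2N}\otimes e_{\mathbf 0}+O(M^{-1/2}).$$

Since ‖z‖/N ≥ M^{−0.4}, we obtain ‖v‖² = (1±O(M^{−0.1}))‖z‖²/(4N²). Lemma 11 applies. ∎

### 4.3 Proof of Theorem 4(b)

Take β = min{k−1, ⌊log M/(20 log(k/ε))⌋}, which is at least 1.

Bob deletes all of Alice's tuples at levels above j, in all blocks. He then inserts r2ʲ hidden copies of (j,ℓ,s) in block b. The number N₀ of tuples now present is known to him, and N₀ ≤ 3kr²2ʲ. He pads to N = ⌈10kN₀/ε⌉ tuples. Each padding tuple has a fresh letter throughout block b and 0 elsewhere. The whole stream has at most M/2 updates.

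For i outside block b, we have 1−N₀/N ≤ ‖pᵢ‖ ≤ 1. For i inside the block, we have ‖z‖² ≤ N²‖pᵢ‖² ≤ ‖z‖²+N, and N ≤ M^{−0.2}‖z‖². Therefore

$$\|Q\|^2=(1\pm\varepsilon/5)\,(\|z\|/N)^{2\beta}.$$

Since ‖z‖ ≥ r2ʲ and r ≤ k/(16ε),

$$\|z\|/N\ge\frac{\varepsilon}{31k^2r}\ge(\varepsilon/k)^3.$$

The choice of β now gives ‖Q‖ ≥ M^{−0.15}/2.

All tuples present are distinct, so ‖P‖ = N^{−1/2} ≤ M^{−0.3}. It follows that ‖v‖² = (1±ε/2)N^{−2β}‖z‖^{2β}, and Lemma 11 applies. ∎
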